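\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{conjecture}[lemma]{Conjecture}

\newcommand{\ov}{\overline}
\newcommand{\br}{\textnormal{\textsc{br}}}

\title{The minimum number of lines in bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a connected graph $G$, two distinct vertices $x$ and $y$ generate a \emph{line}: the set of all vertices that lie on a common shortest path with $x$ and $y$. Let $\ell(G)$ be the number of lines of $G$, let $\br(G)$ be its number of bridges, and put $N=|G|-\br(G)$.

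Matamala and Zamora proved that $\ell(G)\geq N$ for every bipartite graph other than $C_4$ and $K_{2,3}$, which settled the bipartite case of a conjecture of Aboulker et al.

We show that the right order of magnitude is $N^{4/3}$. Every bipartite graph satisfies $\ell(G)\geq (3^{2/3}/2-o(1))N^{4/3}$, and the constant $3^{2/3}/2>1.04$ cannot be replaced by a number larger than $3/2$. For outerplanar bipartite graphs we obtain the optimal constant $3/2$. We also show that bipartite graphs of minimum degree at least three have $\Omega(|G|^{3/2})$ lines.
\end{abstract}

\section{Introduction}

Let $x$ and $y$ be distinct points of a finite metric space $M=(V,d)$. Following \cite{ChvatalMetric}, the \emph{line} that they generate is
$$\ov{xy}=\{z\in V: d(x,y)=d(x,z)+d(z,y) \text{ or } d(x,y)=|d(x,z)-d(z,y)|\}.$$
We write $\ell(M)$ for the number of lines, and we call a line \emph{universal} when it is the whole of $V$. The study of $\ell(M)$ began with a question of Chen and Chv\'atal.

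\begin{conjecture}[\cite{CC}]\label{con:cc}
A metric space on $n\geq 2$ points with no universal line has at least $n$ lines.
\end{conjecture}

For such spaces, Aboulker et al.\ \cite{ACHKS} proved that $\ell(M)=\Omega(\sqrt n)$, and Huang \cite{Huang} raised this to $\Omega(n^{2/3})$.

We are concerned with connected graphs, seen as metric spaces under the shortest path distance. A bridge always generates a universal line, and a path has no other line. This suggests counting bridges together with lines. Let $\br(G)$ denote the number of bridges of $G$.

\begin{conjecture}[Conjecture 2.2 in \cite{AMRZ}]\label{con:br}
All but finitely many connected graphs $G$ without pendant edges satisfy $\ell(G)+\br(G)\geq |G|$.
\end{conjecture}

It was verified in \cite{AMRZ} for a class that contains the chordal graphs and the distance-hereditary graphs. More recently, the graphs with $\ell(G)<|G|$ were determined among locally connected graphs \cite{MPZ}, graphs of diameter two \cite{Mat} and graphs of diameter three \cite{MV}.

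In a bipartite graph every edge generates a universal line, so Conjecture \ref{con:cc} says nothing about these graphs. Conjecture \ref{con:br} does, and Matamala and Zamora proved it in this case.

\begin{theorem}[\cite{MZ}]\label{t:mz}
If $G$ is a connected bipartite graph with at least three vertices, other than $C_4$ and $K_{2,3}$, then $\ell(G)\geq |G|-\br(G)$.
\end{theorem}

Their proof uses only the lines generated by vertices at distance two. An even cycle of length $n\geq 6$ has exactly $n$ such lines, so a superlinear bound has to use other pairs. Superlinear bounds are known when the distances are bounded: there are $\Omega(n^{4/3})$ lines in metric spaces with distances in $\{0,1,2\}$ \cite{ChCh} and in graphs of constant diameter \cite{ACHKS}.

Here we find the optimal order of magnitude in Theorem \ref{t:mz}, with no assumption on the diameter. Put $N=|G|-\br(G)$. Our main result, Theorem \ref{t:main}, states that every connected bipartite graph satisfies
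$$\ell(G)\geq \Big(\frac{3^{2/3}}{2}-o(1)\Big)N^{4/3}\qquad\text{as } N\to\infty .$$
In particular, $\ell(G)\geq (|G|-\br(G))^{4/3}$ as soon as $N$ exceeds an absolute constant. In the other direction, Proposition \ref{p:ladder} gives bipartite graphs with any prescribed number of bridges and at most $\frac32N^{4/3}+O(N)$ lines. The two bounds differ by a factor $3^{1/3}$. We close this gap for graphs with no $K_{2,3}$ minor, hence for outerplanar graphs, but not in general. On the way we prove that a bipartite graph with $\beta$ vertices of degree at least three has $\Omega(\beta^{3/2})$ lines (Theorem \ref{t:branch}).

The proof balances two families of lines: those generated by a single pair, such as most pairs on an isometric cycle, and the remaining ones. When the first family is small, we show that the second is large. The main tool is the notion of an \emph{exit} of a line $L$, by which we mean an oriented edge $uv$ with $u\in L$ and $v\notin L$. In a bipartite graph, the exits of $L$ strongly restrict the pairs that can generate it.

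\section{Lines in graph metrics}

All graphs are finite and connected, and a \emph{geodesic} is a shortest path. We write $[v_1v_2\dots v_k]$ when $d(v_1,v_k)=\sum_{i<k}d(v_i,v_{i+1})$; consecutive vertices are allowed to coincide. Let
$$I(x,y)=\{z:[xzy]\}\qquad\text{and}\qquad O(x,y)=\{z:[xyz]\}.$$
Then $\ov{xy}=O(y,x)\cup I(x,y)\cup O(x,y)$. We shall often use the fact that $[xyz]$ and $[xzc]$ imply $[xyzc]$. In particular, $[xyz]$ implies $O(x,z)\subseteq O(x,y)\cap O(y,z)$.

An oriented edge $uv$ \emph{starts} at $u$, and it \emph{points to} $z$ if $[uvz]$. In that case it also points to every $z'$ with $[uzz']$.

We begin with two facts that hold in all graphs. The first one lets us ignore bridges.

\begin{lemma}\label{l:contract}
If $G'$ is obtained from $G$ by contracting a bridge, then $\ell(G)\geq\ell(G')$.
\end{lemma}

\begin{proof}
Let $x,y$ be distinct vertices of $G'$, and choose preimages $\tilde x,\tilde y$ in $G$. If one of $x,y$ is the contracted vertex, choose the two preimages on the same side of the bridge. Contraction maps geodesics to geodesics, and every geodesic of $G'$ through $x$ and $y$ is the image of a geodesic of $G$ through $\tilde x$ and $\tilde y$. Hence every line of $G'$ is the image of a line of $G$.
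\end{proof}

A cycle is \emph{isometric} if distances along it agree with distances in $G$. The next fact is well known.

\begin{lemma}\label{l:shortest}
A shortest cycle through a given edge $e$ is isometric.
\end{lemma}

\begin{proof}
Suppose that two vertices of the cycle are joined by a path $P$ shorter than both arcs between them. Together with these arcs, $P$ forms two closed walks that are shorter than the cycle. One of them uses $e$ an odd number of times, so it contains a cycle through $e$, a contradiction.
\end{proof}

\subsection{Generators of a line in a bipartite graph}

From now on $G=(V,E)$ is bipartite. Thus the distances from any vertex to the two ends of an edge differ by exactly one.

A \emph{generator} of a line $L$ is an ordered pair $(x,y)$ with $d(x,y)\geq 2$ and $\ov{xy}=L$. Its \emph{height function} $h:L\to\mathbb Z$ is equal to $-d(x,\cdot)$ on $O(y,x)$ and to $d(x,\cdot)$ on the rest of $L$. We consider $h$ up to an additive constant. It satisfies $h(x)<h(y)$ and
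\begin{equation}\label{e:height}
d(x,z)=|h(z)-h(x)|,\qquad d(y,z)=|h(z)-h(y)|\qquad\text{for all } z\in L.
\end{equation}
The words \emph{above} and \emph{below} refer to strict inequalities between heights, and the height of an exit is that of its start. Each of $x$ and $y$ is alone at its height, and is joined to every vertex of $L$ by a geodesic contained in $L$.

The first part of the next lemma extends to all distances an argument used in \cite{MZ} for pairs at distance two.

\begin{lemma}\label{l:exits}
Let $(x,y)$ be a generator of $L$.
\begin{enumerate}[(i)]
\item The heights of two adjacent vertices of $L$ differ by one.
\item No exit starts at $x$ or at $y$. An exit points to $y$ if and only if it is below $x$, and it points to $x$ if and only if it is above $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from (\ref{e:height}), unless one of the two vertices is below $x$ and the other is above $y$. In that case $d(x,\cdot)-d(y,\cdot)$ would change by $2d(x,y)\geq4$ along an edge, which is impossible.

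Let $uv$ be an exit, and put $a=d(x,v)-d(x,u)$ and $b=d(y,v)-d(y,u)$. Both numbers are $\pm1$. If $u\in I(x,y)$, then $a+b\geq 0$ by the triangle inequality, and $a+b\neq0$ since $v\notin L$. So $(a,b)=(1,1)$. If $u\in O(y,x)$, then the same two reasons give $b\leq a$ and $b\neq a$, so $(a,b)=(1,-1)$. Symmetrically, $(a,b)=(-1,1)$ if $u\in O(x,y)$. As $x$ and $y$ belong to two of these three sets, (ii) follows.
\end{proof}

By (i), a path in $L$ can cross the height of $x$ only at $x$, and likewise for $y$. It follows that the exits below $x$ are exactly the edges from $O(y,x)\setminus\{x\}$ to $V\setminus O(y,x)$. Their number is the \emph{position} $\pi(x,y)$ of the generator. The end $x$ is \emph{free} if there is no exit below $x$, and the end $y$ is \emph{free} if there is no exit above $y$. The generator is \emph{tied} if neither end is free, and \emph{closed} if $L=I(x,y)$. A tied generator is not closed.

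We note for later use that
\begin{equation}\label{e:away}
\text{if $L\neq V$ and $x\in L$, then some exit of $L$ does not point to $x$.}
\end{equation}
Indeed, it suffices to reverse an edge by which a geodesic from $V\setminus L$ to $x$ enters $L$.

Two generators $(x,y)$ and $(x',y')$ of a line are \emph{parallel} if they have the same height function. They \emph{overlap} if, after possibly reversing one of them, they are parallel and both $x$ and $x'$ are below both $y$ and $y'$. Pairs that generate the same line were classified in \cite{ACHKS}. We need the following variant, which keeps track of heights and exits.

\begin{proposition}\label{p:two}
Let $(x,y)$ and $(x',y')$ be generators of $L$ that do not overlap, and suppose that $(x,y)$ is not closed. Then, after possibly reversing either of them, $[xyx'y']$ holds and
$$O(y,x)\cup I(x,y)\subseteq O(y',x'),\qquad I(x',y')\cup O(x',y')\subseteq O(x,y).$$
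Moreover, the ends $x$ and $y'$ are free and, if $L\neq V$, the ends $y$ and $x'$ are not.
\end{proposition}

\begin{proof}
We may assume that $O(x,y)\neq\{y\}$. Let $h$ and $h'$ be the two height functions. Then $y$ has a neighbor of height $h(y)-1$ and a neighbor of height $h(y)+1$.

We first show that $d(x',y')=|h(x')-h(y')|$. If $h(y)$ is strictly between $h(x')$ and $h(y')$, then a geodesic from $x'$ to $y'$ passes through $y$, and we use (\ref{e:height}). Otherwise $y$ has a neighbor $p\in L$ such that all paths in $L$ from $x'$ or $y'$ to $p$ contain $y$. So $p$ is farther than $y$ from both $x'$ and $y'$. Since $|h'(p)-h'(y)|=1$, the number $h'(y)$ is not strictly between $h'(x')$ and $h'(y')$. Hence
$$d(x',y')=|d(x',y)-d(y',y)|=|h(x')-h(y')|.$$

After possibly reversing $(x',y')$, we may therefore assume that $h'=h$ on $\{x',y'\}$. A real number is determined by its distances to two distinct real numbers, so (\ref{e:height}) gives $h'=h$ on $\{x,y\}$ as well.

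Let $z\in L$. Applying Lemma \ref{l:exits}(i) along a geodesic in $L$, we get
$$|h'(z)-h(w)|=d(z,w)\geq|h(z)-h(w)|\qquad\text{for } w\in\{x',y'\},$$
and the opposite inequality for $w\in\{x,y\}$. If $h(z)\neq h'(z)$, then the midpoint of these two numbers weakly separates $\{h(x),h(y)\}$ from $\{h(x'),h(y')\}$. Thus, if the open intervals $(h(x),h(y))$ and $(h(x'),h(y'))$ met, we would have $h=h'$ and the generators would overlap. So they are disjoint. Reversing both generators if necessary, we have $h(y)\leq h(x')$, and then $[xyx'y']$.

Let $u\in O(y,x)\cup I(x,y)$. A geodesic in $L$ from $u$ to $y'$ contains $y$, so $[uyx'y']$. This is the first inclusion. An exit below $x$ would point to $y$, hence to $x'$, although it starts in $O(y',x')$. This contradicts Lemma \ref{l:exits}(ii), so $x$ is free. If $L\neq V$, the exit given by (\ref{e:away}) is not above $y$. It therefore starts in $O(y',x')$, and $x'$ is not free. The other assertions are symmetric.
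\end{proof}

In particular, a tied generator overlaps every generator of its line. So the tied generators of a line form at most two parallel classes.

A set $X$ of vertices is a \emph{string} if $|X|\leq1$, or if it has two elements $p,q$, its \emph{ends}, such that every geodesic from $p$ to $q$ contains $X$ and no vertex of $I(p,q)\setminus\{p,q\}$ has a neighbor outside $I(p,q)$. Subsets of strings are strings.

\begin{lemma}\label{l:position}
Two parallel generators satisfy $\pi(x,y)<\pi(x',y')$ if and only if some exit is above $y$ and below $y'$. In a family of parallel generators with a common position, the first vertices form a string, and so do the second vertices.
\end{lemma}

\begin{proof}
Suppose that $\pi(x,y)<\pi(x',y')$. Then some exit $uv$ is above $x$ and below $x'$. It points to $y'$, so there is a geodesic from $x$ to $y'$ through $u$ and $v$. Let $v'u'$ be an edge by which this geodesic returns to the line. The exit $u'v'$ points to $x$, so it is above $y$. It is below $y'$ because $[xu'y']$ and $u'\neq y'$. The converse follows by reversing both generators.

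Now consider a family with a common position, and let $p$ and $q$ be the lowest and the highest of its first vertices. The set $I(p,q)$ consists of the vertices of the line with height in $[h(p),h(q)]$. No exit starts there, and each first vertex is alone at its height. So the first vertices form a string. By the first assertion, the same argument applies to the second vertices.
\end{proof}

A tied generator is \emph{first} (resp.\ \emph{last}) if its position is minimum (resp.\ maximum) among the tied generators parallel to it. A tied generator $(x,z)$ is \emph{initial} if no tied generator parallel to it has its second vertex below $z$. By Lemma \ref{l:position}, initial generators are first.

A line may have tied generators in many positions, and this is the main obstacle to counting lines. The next result shows that a change of position forces an initial generator.

\begin{proposition}\label{p:initial}
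Let $(x,y)$ and $(x',y')$ be parallel tied generators of $L$ with $\pi(x,y)<\pi(x',y')$. Let $z\in L$ be above $y$ and below $y'$. Suppose that
\begin{enumerate}[(a)]
\item an exit of $L$ starts at $z$, or
\item some $b\in L$ below $z$ is adjacent to $z$ and to another vertex $\tilde z\in L$ of the same height as $z$.
\end{enumerate}
Then $(x,z)$ is an initial generator of $\ov{xz}$.
\end{proposition}

\begin{proof}
Put $L'=\ov{xz}$. The two generators overlap, so (\ref{e:height}) gives $[xx'yzy']$. It also gives $[axy']$ for $a\in O(y,x)$ and $[xy'c]$ for $c\in O(x',y')$. Therefore
$$O(z,x)=O(y,x)\qquad\text{and}\qquad O(x',y')\subseteq O(x,z)\subseteq L.$$
Hence $L$ and $L'$ have the same exits below $x$, and every exit of $L$ above $y'$ is an exit of $L'$ above $z$. So $(x,z)$ is tied.

Suppose that $(x_0,z_0)$ is a tied generator of $L'$ parallel to $(x,z)$, with $z_0$ below $z$. As these two generators overlap, $z_0$ is above $x$. Being alone at its height in $L'$, the vertex $z_0$ lies on every geodesic from $x$ to $z$.

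By Lemma \ref{l:position} we have $0<\pi(x_0,z_0)\leq\pi(x,z)$. So some exit $uv$ of $L'$ is below both $x_0$ and $x$. It points to $z_0$. It is also an exit of $L$ below $x$, so it does not point to $x'$. Since $[uxx']$, this rules out $[xz_0x']$. We conclude that $[xx'z_0z]$.

In case (a), the exit of $L$ at $z$ points to $x$. It is then the first edge of a geodesic from $z$ to $x$, so it points to $z_0$ and hence to $x'$. This is impossible, because $z$ is below $y'$.

In case (b), we have $[xz_0bz]$. Also $\tilde z\notin L'$, since $d(x,\tilde z)=d(x,z)$ and $\tilde z\notin O(z,x)$. So $b\tilde z$ is an exit of $L'$ above $z_0$, and it points to $x_0$. On the other hand $[xz_0b\tilde zy']$ holds, and $x_0$ satisfies either $[x_0xy']$ or $[xx_0z_0]$. Both possibilities give $[x_0b\tilde z]$, a contradiction.
\end{proof}

In outerplanar graphs the obstacle disappears.

\begin{lemma}\label{l:minor}
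If $G$ has no $K_{2,3}$ minor, then every tied generator is last.
\end{lemma}

\begin{proof}
Let $(x,y)$ and $(x',y')$ be parallel tied generators of $L$ with $\pi(x,y)<\pi(x',y')$. Let $L^-$ and $L^+$ be the sets of vertices of $L$ below and above $x'$. They induce connected subgraphs, as they contain geodesics from all their vertices to $x$ and to $y'$, respectively. The vertex $x'$ has a neighbor in each of them.

Take an exit $u_0v_0$ below $x$ and an exit $u_1v_1$ between $x$ and $x'$. Extend the former to a geodesic $P_0$ from $u_0$ to $y$, and the latter to a geodesic $P_1$ from $u_1$ to $y'$. Neither exit points to $x'$, so neither path contains $x'$. Thus each $P_i$ has a subpath from $L^-$ to $L^+$ whose interior is non-empty and avoids $L$.

A common vertex $c$ of $P_0$ and $P_1$ satisfies $[xcy']$, hence $[u_0xc]$. Together with $[u_0cy]$ this gives $c\in I(x,y)\subseteq L$. So the two interiors are disjoint, and with $\{x'\}$, $L^-$ and $L^+$ they form a $K_{2,3}$ minor.
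\end{proof}

We call a line \emph{simple} if exactly one unordered pair generates it, and we then call the two vertices of this pair \emph{partners}. An edge $pq$ is \emph{visible} from $y$ if $O(p,y)\neq O(q,y)$. When $q$ is the end closer to $y$ we have $O(p,y)\subseteq O(q,y)$, and the edge is visible if and only if $qp$ points to some vertex of $O(q,y)$.

\begin{lemma}\label{l:visible}
Let $(x,y)$ be a generator of $L$. Suppose that some edge $xx^-$ with $[x^-xy]$ is visible from $y$, and that some edge $yy^+$ with $[xyy^+]$ is visible from $x$.
\begin{enumerate}[(i)]
\item The generator $(x,y)$ is tied, and both vertices of every generator of $L$ lie in $I(x,y)$. In particular, $(x,y)$ is first.
\item If, in addition, some edge $xx^+$ with $[xx^+y]$ is visible from $y$, and some edge $yy^-$ with $[xy^-y]$ is visible from $x$, then $x$ and $y$ are partners.
\end{enumerate}
\end{lemma}

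\begin{proof}
(i) The edge $xx^-$ points to some $c\in O(x,y)$. A geodesic from $x^-$ to $c$ avoids $y$, so it enters $O(x,y)$ at another vertex. Hence $y$ is not free, and by symmetry $(x,y)$ is tied.

Let $(x',y')$ be a generator of $L$. By Proposition \ref{p:two} we may take it parallel to $(x,y)$. If $x'$ were below $x$, then
$$h(c)-h(x')=d(x',c)\leq d(x',x^-)+d(x^-,c)=h(c)-h(x')-2.$$
So $x'$ is not below $x$, and symmetrically $y'$ is not above $y$.

(ii) Take $c\in O(x^+,y)\setminus O(x,y)$. If $x'$ is above $x$, then $[x^+x'y'y]$, and hence $[x'y'yc]$. So $c\in L$ and $h(c)\geq h(y)$, contrary to the choice of $c$. Thus $x'=x$, and symmetrically $y'=y$. Finally, no adjacent pair generates $L$, since $L\neq V$.
\end{proof}

\begin{coro}\label{c:cycle}
Two distinct vertices of an isometric cycle that are neither adjacent nor antipodal are partners.
\end{coro}

\begin{proof}
Let $y$ be a vertex and $pq$ an edge of the cycle, with $q$ closer to $y$. The antipode of $q$ belongs to $O(q,y)$, and $qp$ points to it. So every edge of the cycle is visible from every vertex of the cycle, and Lemma \ref{l:visible}(ii) applies.
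\end{proof}

\subsection{Proof of the lower bound}

A \emph{branch vertex} is a vertex of degree at least three. A \emph{thread} is a component of the subgraph induced by the vertices of degree two. Let $\beta(G)$ and $\tau(G)$ be the numbers of branch vertices and of threads. We first deal with the graphs for which one of these numbers is large.

\subsubsection*{Graphs with many branch vertices or many threads}

Fix a vertex $r$. Let $U_0$ be the set of vertices $v$ for which there is a vertex $v'$ with $d(v,v')=2$ and $d(r,v')=d(r,v)$.

\begin{lemma}\label{l:U}
We have $\beta(G)+\tau(G)\leq 5|U_0|+1$, and every string contains at most $12$ vertices of $U_0$.
\end{lemma}

\begin{proof}
The neighbors of a vertex lie at two possible distances from $r$, and two of them at the same distance are both in $U_0$. So every vertex has at most two neighbors outside $U_0$, and a branch vertex has at most one. Counting the edges between $U_0$ and the branch vertices outside $U_0$, we see that there are at most $|U_0|$ of the latter. Hence $\beta(G)\leq2|U_0|$, and at most $3|U_0|$ vertices are adjacent to a branch vertex. Every thread contains such a vertex, unless $G$ is a path or a cycle. This proves the inequality.

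Let $X$ be a string with ends $p,q$, and put $k=d(p,q)$. Suppose first that $r\notin I(p,q)\setminus\{p,q\}$. For $z\in I(p,q)$ we then have $d(r,z)=\psi(d(p,z))$, where
$$\psi(t)=\min\{d(r,p)+t,\ d(r,q)+k-t\}.$$
If $v\in X$ and $2\leq d(p,v)\leq k-2$, then every $v'$ at distance two from $v$ lies in $I(p,q)$ and has $d(p,v')=d(p,v)\pm2$. The equation $\psi(t)=\psi(t+2)$ has at most one solution. So at most two such $v$ are in $U_0$, and $|X\cap U_0|\leq6$.

If $r\in I(p,q)\setminus\{p,q\}$, split $X$ according to whether $d(p,v)\leq d(p,r)$, and apply the previous case to both parts.
\end{proof}

\begin{theorem}\label{t:branch}
There is a constant $c>0$ such that every connected bipartite graph satisfies
$$\ell(G)\geq c\,(\beta(G)+\tau(G))^{3/2}.$$
\end{theorem}

\begin{proof}
Let $U$ be the larger of the intersections of $U_0$ with the two color classes. By Lemma \ref{l:U}, it is enough to prove that $\ell(G)=\Omega(|U|^{3/2})$ when $|U|$ is large.

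Call a generator of a non-universal line \emph{loose} if it is not closed and its first end is free. For loose generators $(x_i,y_i)$ of a line, write $K_i=O(y_i,x_i)\cup I(x_i,y_i)$. By Proposition \ref{p:two}, two of them that do not overlap satisfy
\begin{equation}\label{e:opposed}
[x_iy_iy_jx_j],\qquad K_i\subseteq O(x_j,y_j),\qquad K_j\subseteq O(x_i,y_i).
\end{equation}
The loose generators that overlap a given one have position zero and form at most two parallel classes. By Lemmas \ref{l:position} and \ref{l:U}, they have at most $24$ first vertices in $U$, and at most $288$ of them belong to $U\times U$.

Call a loose generator $(x,y)$ \emph{narrow} if there is a vertex $p\in O(x,y)$ such that all exits above $y$ start in $I(y,p)$. A line is \emph{anchored} at $x$ if it has a generator $(x,y)$ that is first or narrow.

\begin{claim}\label{cl:anchor}
A line is anchored at no more than $72$ vertices of $U$.
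\end{claim}

\begin{proof}
First generators account for at most $24$ vertices, by Lemmas \ref{l:position} and \ref{l:U}. Narrow generators account for at most $48$, provided that no three of them are pairwise non-overlapping.

Suppose that $(x_i,y_i)$, $i=1,2,3$, are three such generators, and let $p$ be the vertex associated with $(x_1,y_1)$. Let $i\in\{2,3\}$. By (\ref{e:away}) and Lemma \ref{l:exits}(ii), an exit starts at some $u_i\in K_i\setminus\{y_i\}$. By (\ref{e:opposed}) we have $u_i\in O(x_1,y_1)$, so $[x_1y_1u_ip]$. A geodesic through these four vertices lies in the line and starts in $O(x_i,y_i)$. It therefore passes through $y_i$ before $u_i$, and cannot return to $y_i$. Hence $p\in K_i\setminus\{y_i\}$. But $K_2\subseteq O(x_3,y_3)$ is disjoint from $K_3\setminus\{y_3\}$, a contradiction.
\end{proof}

Put $\gamma=144\,\ell(G)/|U|$, and let $U'$ be the set of vertices of $U$ at which at most $\gamma$ lines are anchored. Claim \ref{cl:anchor} gives $|U'|\geq|U|/2$.

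\begin{claim}\label{cl:mult}
A non-universal line $L$ has $O(\gamma+1)$ generators in $U'\times U'$.
\end{claim}

\begin{proof}
Every generator of $L$ is closed, tied, loose, or the reverse of a loose one. We count those of the first three kinds that lie in $U'\times U'$.

\emph{Closed generators.} Each vertex of a closed generator is the unique vertex of $L$ farthest from the other one. So distinct closed pairs are disjoint. Fix a closed generator $(x,y)$, and let $(x',y')$ be another with $x'\notin\{x,y\}$. Let $x^-$ follow $x$ on a geodesic from $x'$ to $y'$. Since $x^-\in L=I(x,y)$, the edge $xx^-$ points to $y\in O(x,x')$, and so it is visible from $x'$. The same holds with $x$ and $x'$ exchanged. By Lemma \ref{l:visible}(i), the line $\ov{xx'}$ is anchored at $x$, and different vertices $x'$ give different lines. Hence there are at most $\gamma+2$ closed generators.

\emph{Tied generators.} Let $(x_i,y_i)$, $0\leq i\leq s$, be parallel tied generators with increasing positions. For $1\leq i\leq s$, Lemma \ref{l:position} gives an exit starting at a vertex $z_i$ above $y_{i-1}$ and below $y_i$. By Proposition \ref{p:initial}, each $(x_0,z_i)$ is initial. Two tied generators of a line with the same first vertex are parallel, so the lines $\ov{x_0z_i}$ are distinct. Thus $s\leq\gamma$. By Lemmas \ref{l:position} and \ref{l:U}, there are at most $288(\gamma+1)$ tied generators.

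\emph{Loose generators.} Let $(x_i,y_i)$, $0\leq i\leq s$, be a maximal family of pairwise non-overlapping loose generators in $U'\times U'$. There are at most $288(s+1)$ loose generators in $U'\times U'$, so it suffices to show that $s\leq\gamma+1$.

For $i\geq1$, let $z_i$ be a neighbor of $y_i$ in $I(y_i,x_i)$, and put $L_i=\ov{x_0z_i}$. By (\ref{e:opposed}) we have $[x_0y_0y_iz_ix_i]$. As $x_0$ is a free end of $(x_0,y_0)$, we get $O(z_i,x_0)=O(y_0,x_0)$. Hence $x_0$ is also a free end of $(x_0,z_i)$.

A geodesic from $z_i$ to a vertex of $O(x_0,z_i)$ lies in $O(x_0,y_0)\subseteq L$ and avoids $y_i$. So $O(x_0,z_i)\subseteq K_i$. As $x_i$ is free, the set $O(y_i,x_i)$ is contained in $O(x_0,z_i)$, and no exit of $L_i$ starts in $O(y_i,x_i)\setminus\{x_i\}$. An exit of $L_i$ above $z_i$ therefore starts in $I(y_i,x_i)\cap O(x_0,z_i)\subseteq I(z_i,x_i)$. Since $x_i\neq z_i$, the generator $(x_0,z_i)$ is narrow unless $L_i=V$.

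It remains to see that the lines $L_i$ are distinct. We have $x_i\in L_i$. Let $j\notin\{0,i\}$. The sets $O(z_i,x_0)$ and $O(x_0,z_i)$ lie in $K_0\cup K_i\subseteq O(x_j,y_j)$, so they do not contain $x_j$. Moreover, $[x_0x_jz_i]$ would imply $[y_jx_jz_i]$, whereas $[x_jy_jz_i]$ holds. So $x_j\notin L_i$.
\end{proof}

\begin{claim}\label{cl:univ}
If every two vertices of a set $X\subseteq U$ generate $V$, then $|X|\leq12$.
\end{claim}

\begin{proof}
Choose $p,q\in X$ at maximum distance. Then $X\subseteq I(p,q)$. By Lemma \ref{l:exits}(i), no vertex of $I(p,q)\setminus\{p,q\}$ has a neighbor outside $I(p,q)$. Let $x\in X\setminus\{p,q\}$. The generator $(p,x)$ is not closed and $I(p,x)\subseteq I(p,q)$, so it overlaps $(p,q)$ by Proposition \ref{p:two}. Hence $x$ is alone at its height, and lies on every geodesic from $p$ to $q$. Thus $X$ is a string, and Lemma \ref{l:U} applies.
\end{proof}

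By Tur\'an's theorem, a graph on $u$ vertices with no clique of size $13$ has at most $\frac{11}{24}u^2$ edges. So, by Claim \ref{cl:univ}, there are $\Omega(|U|^2)$ pairs in $U'$ that generate non-universal lines. Claim \ref{cl:mult} now gives
$$|U|^2=O\big((\gamma+1)\ell(G)\big)=O\big(\ell(G)^2/|U|+\ell(G)\big),$$
and the theorem follows.
\end{proof}

\subsubsection*{Graphs with long threads}

We need one more source of partners. Say that $y$ is a \emph{peak} for $x$ if no neighbor of $y$ is farther from $x$. A thread contains at most two peaks for $x$. Indeed, between two consecutive peaks the function $d(x,\cdot)$ has a local minimum, and this can only be at $x$.

A vertex $y\notin\{x,z\}$ of degree two \emph{hangs} from the pair $(x,z)$ if there is a geodesic $x\dots y\dots bz$, possibly with $b=y$, such that
\begin{itemize}
\item all vertices of the subpath $y\dots b$, except perhaps $b$, have degree two, and
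\item $b$ has only one neighbor closer to $x$.
\end{itemize}

\begin{lemma}\label{l:hang}
Let $G$ be bridgeless, and let $y_1$ and $y_2$ hang from $(x,z)$. If $d(y_1,y_2)\geq2$ and $y_2$ is not a peak for $y_1$, then $y_1$ and $y_2$ are partners.
\end{lemma}

\begin{proof}
If $y_1$ and $y_2$ lie in the same thread, then they lie on a common isometric cycle by Lemma \ref{l:shortest}, and Corollary \ref{c:cycle} applies. So assume that they do not.

Call $t(v)=d(x,v)$ the \emph{level} of $v$. Let $R_i$ be the vertex set of the subpath $y_i\dots b_i$ in the definition. The only edges leaving $R_i$ are one edge from $y_i$ to level $t(y_i)-1$, and edges from $b_i$ to level $t(z)$. Note that $y_1\notin R_2$ and $y_2\notin R_1$. It follows that the geodesic $P=x\dots y_2\dots b_2z$ avoids $R_1$.

Let $pq$ be an edge at $y_1$, with $t(q)=t(p)+1$. Then $p\notin R_2$. We show that $pq$ is visible from $y_2$.

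Suppose that $pq$ points to a vertex $c$ of $P$. A geodesic from $p$ to $c$ that begins with $pq$ must leave $R_1$ through level $t(z)$. Its length is then at least $2t(z)-t(p)-t(c)$, and so $[pqzc]$. Hence the vertices of $P$ to which $pq$ points form a subpath that contains $z$ and not $x$. Now let $c$ be the vertex of this subpath closest to $x$, and let $c'$ precede $c$ on $P$. From $d(p,c)=d(q,c)+1$ and $d(q,c')=d(p,c')+1$ we deduce $d(p,c')=d(q,c)$. Thus $[qcc']$ and $[pc'c]$ hold; in other words, $pq$ and $c'c$ are related in the sense of Djokovi\'c \cite{Dj}.

If $pq$ points to $y_2$, then $[qzy_2cc']$. So $qp$ points to the vertex $c'\in O(q,y_2)$, as required. Otherwise $p$ is the end closer to $y_2$, and $c'\in R_2$. Since $d(p,c')=2t(z)-t(p)-t(c')-2$, a geodesic from $p$ to $c'$ does not reach level $t(z)$. It must then enter $R_2$ at $y_2$, which gives $[py_2c'c]$. So $pq$ points to the vertex $c\in O(p,y_2)$, again as required.

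Thus both edges at $y_1$ are visible from $y_2$ and, by symmetry, both edges at $y_2$ are visible from $y_1$. By hypothesis $y_2$ has a neighbor $v$ farther from $y_1$. Then $y_1\in O(v,y_1)\subsetneq O(y_2,y_1)$, so $y_1$ also has a neighbor farther from $y_2$. Lemma \ref{l:visible}(ii) completes the proof.
\end{proof}

We are ready for the main result.

\begin{theorem}\label{t:main}
Let $G$ be a connected bipartite graph and let $N=|G|-\br(G)$. Then, as $N\to\infty$,
$$\ell(G)\geq\Big(\frac{3^{2/3}}{2}-o(1)\Big)N^{4/3}.$$
If $G$ has no $K_{2,3}$ minor, then $\ell(G)\geq(3/2-o(1))N^{4/3}$.
\end{theorem}

\begin{proof}
Contracting a bridge preserves $N$, keeps the graph bipartite and creates no new minor. By Lemma \ref{l:contract}, we may assume that $G$ is bridgeless, with $n=N$ vertices. We may also assume that $n$ is large and that $\ell(G)\leq2n^{4/3}$. Theorem \ref{t:branch} then gives $\beta(G)+\tau(G)=O(n^{8/9})$.

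Put $\mu=n^{1/18}$ and $\lambda=n^{5/18}$. Let $D$ be the union of the threads with at least $\mu$ vertices. Then $n-|D|\leq\beta(G)+\mu\tau(G)=o(n)$. Let $f$ be the number of simple lines and let $\phi(x)$ be the number of partners of $x$, so that $\sum_x\phi(x)=2f$. In the manner of the Caro--Wei proof of Tur\'an's theorem (see \cite{AS}), we define
$$w(x)=\frac1{\phi(x)+\lambda}\quad\text{for }x\in D,\qquad w(x)=0\quad\text{for }x\notin D.$$
Write $w(X)=\sum_{x\in X}w(x)$ and $W=w(D)$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{e:W}
W\geq\frac{|D|^2}{2f+\lambda n}=\Omega(n^{2/3}).
\end{equation}

\begin{claim}\label{cl:weights}
A string has weight at most $1/2+o(1)$. The vertices that hang from a given pair have total weight at most $1+o(1)$.
\end{claim}

\begin{proof}
Let $X$ be a string with ends $p,q$, and let $x\in (X\cap D)\setminus\{p,q\}$. Deleting $x$ splits $I(p,q)$ into two parts. Each contains one of the two neighbors of $x$, and they are attached to the rest of the graph only at $p$ and at $q$, respectively. So every cycle through $x$ contains $p$ and $q$, and has length at least $2d(p,q)\geq2|X|-2$. By Lemma \ref{l:shortest} and Corollary \ref{c:cycle}, $\phi(x)\geq2|X|-6$. Hence $w(x)\leq 1/(2|X|)$ and $w(X)\leq1/2+2/\lambda$.

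Let $Y$ be the set of vertices of $D$ that hang from a pair $(x,z)$. If $y$ hangs from $(x,z)$, then so does each neighbor of $y$ of degree two other than $x$ and $z$. So $Y$ contains every thread that it meets, with at most two exceptions, and it meets at most $|Y|/\mu+2$ threads. By Lemma \ref{l:hang}, every $y\in Y$ satisfies
$$\phi(y)\geq|Y|-3-2(|Y|/\mu+2)=(1-2/\mu)|Y|-7.$$
Therefore $w(Y)\leq(1-2/\mu)^{-1}$.
\end{proof}

Give each ordered pair $(x,y)\in D\times D$ the weight $w(x)w(y)$. Discard the pairs with $d(x,y)\leq1$, and those in which one vertex is a peak for the other. By (\ref{e:W}), the discarded weight is at most
$$2W\,\frac{3+2\tau(G)}{\lambda}=O(Wn^{11/18})=o(W^2).$$
Every remaining pair $(x,y)$ is a tied generator. Indeed, $x$ has exactly one neighbor in $O(y,x)$, and the edge to this neighbor would be a bridge if $x$ were free. The same holds for $y$.

We send the weight of each remaining pair $(x,y)$ to a tied generator, as follows.
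\begin{itemize}
\item If $(x,y)$ is last, it keeps its weight.
\item Otherwise, let $(x',y')$ be a parallel tied generator with larger position. Let $z$ be a lowest vertex of $\ov{xy}$ above $y$ that starts an exit or is not alone at its height. By Lemma \ref{l:position}, $z$ exists and is below $y'$. The vertices with heights $h(y),\dots,h(z)-1$ form a path $y\dots b$ on which no exit starts, and $b$ is adjacent to all vertices of height $h(z)$. Hence $y$ hangs from $(x,z)$, and $(x,z)$ is initial by Proposition \ref{p:initial}. We send the weight of $(x,y)$ to $(x,z)$.
\end{itemize}

Consider a parallel class of tied generators of a line. By Lemma \ref{l:position} and Claim \ref{cl:weights}, it gets at most $(1/2+o(1))^2$ from the first rule. Its initial generators have a common second vertex and a common position, so their first vertices form a string. By Claim \ref{cl:weights}, the class gets at most $(1/2+o(1))(1+o(1))$ from the second rule.

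A line has at most two such classes, so it gets at most $3/2+o(1)$ in total. For a simple line each class has a single first vertex, so the line gets only $O(1/\lambda)$. As $f/\lambda=o(W^2)$, we obtain
\begin{equation}\label{e:coarse}
\ell(G)-f\geq\Big(\frac23-o(1)\Big)W^2.
\end{equation}
On the other hand, (\ref{e:W}) gives $f\geq |D|^2/(2W)-\lambda n/2$, and $\lambda n=o(n^{4/3})$. Adding the two bounds,
$$\ell(G)\geq(1-o(1))\Big(\frac{n^2}{4W}+\frac{n^2}{4W}+\frac23W^2\Big)-o(n^{4/3}).$$
By the inequality of arithmetic and geometric means, the sum in parentheses is at least $3(n^4/24)^{1/3}=\frac{3^{2/3}}2n^{4/3}$. This proves the first assertion.

If $G$ has no $K_{2,3}$ minor, then the second rule is never used, by Lemma \ref{l:minor}. Each line gets at most $1/2+o(1)$, so $2/3$ may be replaced by $2$ in (\ref{e:coarse}). The sum in parentheses is then at least $3(n^4/8)^{1/3}=\frac32n^{4/3}$.
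\end{proof}

\section{Bipartite graphs with few lines}

Xiaomin Chen observed that $\Theta(n^{2/3})$ cycles of length $\Theta(n^{1/3})$ with one common vertex define $\Theta(n^{4/3})$ lines (see \cite{survey}; another example of unbounded diameter is given in \cite{ACHKS}). We use cycles in the same number and of the same length, but we arrange them in a ladder. This makes the graph 2-connected and gives the constant $3/2$.

\begin{proposition}\label{p:ladder}
For all $n\geq N\geq7$ there is a connected outerplanar bipartite graph with $n$ vertices, $n-N$ bridges and at most $\frac32N^{4/3}+O(N)$ lines. If $n=N$ is even, it can be chosen 2-connected and of maximum degree at most three.
\end{proposition}

\begin{proof}
Define $k$ by $2k+2=N$ if $N$ is even, and by $2k+2=N-3$ if $N$ is odd. Put $m=\lceil N^{1/3}\rceil$, and let $R$ consist of $k$ and the multiples of $m$ in $[0,k]$. Take two disjoint paths $a_0\dots a_k$ and $b_0\dots b_k$, and add the edges $a_rb_r$ for $r\in R$. The resulting ladder has $t=\lceil k/m\rceil$ inner faces, each with at most $2m+2$ vertices. Its distances are
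$$d(a_i,a_j)=d(b_i,b_j)=|i-j|,\qquad d(a_i,b_j)=1+\min_{r\in R}\,(|i-r|+|r-j|).$$

The number of pairs that lie on a common inner face is at most $t\binom{2m+2}2= N^{4/3}+O(N)$. Any other pair has indices $i,j$ with $i<r<j$ for some $r\in R$. Let $i^-$ and $i^+$ be the closest elements of $R$ with $i^-\leq i\leq i^+$, and define $j^-$ and $j^+$ in the same way. The formulas above give
\begin{align*}
\ov{a_ia_j}&=\{a_0,\dots,a_k\}\cup\{b_l: l\leq i^-\text{ or } l\geq j^+\},\\
\ov{a_ib_j}&=\{a_l:l\leq j^-\}\cup\{b_l:l\geq i^+\},
\end{align*}
and the same with $a$ and $b$ exchanged. So these pairs generate at most $4\binom{t+2}2\leq\frac12N^{4/3}+O(N)$ lines. This settles the case where $n=N$ is even.

In general, attach at $a_0$ a path with $n-N$ edges and, if $N$ is odd, a cycle of length four. The new vertices belong to the line of two ladder vertices $x,y$ exactly when $a_0\in O(x,y)\cup O(y,x)$. For the pairs of the second kind that do not contain $b_0$, this just means that $a_0$ is on the line, so the count above is unchanged. There are $O(N)$ pairs outside the path that contain $b_0$ or a new vertex of the 4-cycle. Two vertices of the path generate the universal line. Finally, for $y$ outside the path, the line $\ov{py}$ is the same for all new vertices $p$ of the path. Hence the bound increases only by $O(N)$.
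\end{proof}

Outerplanar graphs have no $K_{2,3}$ minor, so Theorem \ref{t:main} and Proposition \ref{p:ladder} combine as follows.

\begin{coro}
Among the connected bipartite graphs with $n$ vertices and $n-N$ bridges, the minimum number of lines lies between $(3^{2/3}/2-o(1))N^{4/3}$ and $(3/2+o(1))N^{4/3}$, uniformly in $n\geq N$. Among the outerplanar ones, it is $(3/2+o(1))N^{4/3}$.
\end{coro}

We expect $3/2$ to be the right constant for all bipartite graphs, but we have not proved it. The missing factor $3^{1/3}$ comes entirely from the lines that have parallel tied generators in different positions.

\end{document}
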